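\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\eltry}{\mathcal{E}}
\newcommand{\gars}{\mathcal{S}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Ore}{\mathcal{O}re}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\title[Contracting Garside complexes]{Contracting the complex of a Garside family\\one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

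\begin{document}

\begin{abstract}
We give a short proof of Witzel's theorem that an Ore category with a Garside family provides a contractible complex for its fundamental group, and of the resulting criterion for type $F_n$. Finite subcomplexes are contracted by sliding one vertex at a time along an edge. The argument covers all left- and right-Garside families. It needs neither Noetherianity nor closure under factors on both sides.
\end{abstract}

\maketitle

Garside groups and Thompson's groups can both be described as fundamental groups of Ore categories with a Garside family. Witzel \cite{witzel19} associated to such a category a simplicial complex $X$, which specializes to the complexes of \cite{brady01,charney04} in the first case and to Stein's complex \cite{stein92} in the second. This note gives a simpler proof of his two main theorems. We obtain them in the following form; the terms are explained in Sections~\ref{sec:categories} and~\ref{sec:finiteness}.

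\begin{introtheorem}
\label{thm:complex}
Let $\gars$ be a left- or right-Garside family in a small right-Ore category $\cat$, let $*$ be an object, and put $G = \pi_1(\cat,*)$. Then the $G$-complex $X$ is contractible. If $\gars$ is locally finite, there are finite subcomplexes $K_x$, $x \in \Ob(\cat)$, whose translates cover $X$, and each stabilizer embeds with finite index in one of the groups $\cat^\times(x,x)$.
\end{introtheorem}

In particular, if $\cat$ is a Garside monoid then $G \backslash X$ is a finite classifying space. For categories with infinitely many objects one has the following criterion.

\begin{introtheorem}
\label{thm:fn}
In the setting of Theorem~\ref{thm:complex}, let $\gars$ be locally finite and let $\rho \colon \Ob(\cat) \to \N$ be a height function with finite sublevel sets. Then $G$ is of type $F_n$ provided that
\begin{itemize}
\item[\textup{(\textsc{stab})}] all the groups $\cat^\times(x,x)$ are of type $F_n$, and
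\item[\textup{(\textsc{lk})}] $\abs{E(x)}$ is $(n-1)$-connected whenever $\rho(x)$ is large enough.
\end{itemize}
If $\rho$ is unbounded on the component of $*$, then \textup{(\textsc{stab})} is needed only for large $\rho(x)$.
\end{introtheorem}

The two main theorems in the introduction of \cite{witzel19} are the case of a factor-finite category with a right-Garside map (Observation~\ref{obs:map}). Their general versions are \cite[Section~3.1 and Theorem~3.12]{witzel19}. These assume that $\cat$ is strongly Noetherian and that the family is closed under factors on both sides, and we drop both assumptions. One convention deserves mention. We count morphisms up to multiplication by invertibles \emph{on the right}. The definitions in \cite{witzel19} are worded with invertibles on both sides, but the proofs use the one-sided condition \cite[Observation~3.3]{witzel19}. Section~\ref{sec:example} shows that both theorems are false under the two-sided reading.

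The substance of the theorems is the contractibility of $X$. Witzel's proof follows Stein's. It embeds $X$ in the realization of a directed poset and attaches the missing intervals in the order given by a length function. Each interval is attached along the suspension of an open interval, which is contracted by a lemma of Quillen \cite[Section~1.5]{quillen78}, once using heads and once using tails.

Our proof for left-Garside families, and hence for Garside maps, stays inside $X$. Given a finite subcomplex, choose a vertex $b$ above it. Take a minimal vertex of the subcomplex, slide it along the first edge of its greedy path to $b$, and repeat. Each step is a straight-line homotopy, and the process ends at $b$. This is Proposition~\ref{prop:slide}. Right-Garside families are reduced to it by reversing the order. The passage from Theorem~\ref{thm:complex} to Theorem~\ref{thm:fn} is the usual Morse argument \cite{bestvina97,brown87}, as in \cite{witzel19}, and we include it in full.

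The ideas involved have precedents. Removing dominated vertices in the direction of a base vertex is the method of dismantling projections of Przytycki--Schultens \cite{przytycki12} and Hensel--Osajda--Przytycki \cite{hensel14}; our point is that the head of a Garside family acts as such a projection. For Garside groups, Bestvina \cite{bestvina99} and Charney--Meier--Whittlesey \cite[Section~3]{charney04} use the greedy normal form to find cone points of descending links, after splitting off a factor $\mathbb{R}$ by means of the Garside element; see also Bessis \cite{bessis06}. For other Thompson-like complexes, Farley--Hughes \cite{farley24} prove contractibility from ascending links in intervals and the nerve theorem, and Genevois--Lonjou--Urech \cite{genevois22} argue directly with a height function. The complex $X$ and the posets $E(x)$ are taken from \cite{witzel19}. We do not revisit the applications made there, such as the one to braided $T$, which consist in checking the hypotheses of Theorem~\ref{thm:fn}.

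Section~\ref{sec:categories} fixes the terminology. The contraction is carried out in Section~\ref{sec:posets}, and the two theorems are deduced in Section~\ref{sec:finiteness}. Section~\ref{sec:example} contains the example just mentioned and is not needed for the proofs.

\section{Categories and Garside families}
\label{sec:categories}

We use the notation of \cite{witzel19}. Thus $\cat$ is a small category, identified with its set of morphisms, and $f \in \cat(x,y)$ and $g \in \cat(y,z)$ have the product $fg \in \cat(x,z)$. We call $f$ a \emph{left-factor} and $g$ a \emph{right-factor} of $fg$. The invertible morphisms form $\cat^\times$, and a dash stands for an arbitrary object.

\subsection{Ore categories}

The category $\cat$ is \emph{right-Ore} if it is cancellative and any two elements of $\cat(x,-)$ are left-factors of a common morphism. By Ore's theorem \cite[Section~II.3]{dehornoy15}, it then embeds in its enveloping groupoid $\Ore(\cat)$, and every element of this groupoid has the form $fg^{-1}$ with $f,g \in \cat$. The fundamental group is $\pi_1(\cat,*) = \Ore(\cat)(*,*)$.

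A \emph{height function} is a map $\rho \colon \Ob(\cat) \to \N$ such that, for $f \in \cat(x,y)$, we have $\rho(x) = \rho(y)$ if $f$ is invertible and $\rho(x) < \rho(y)$ otherwise.

\subsection{Garside families}

For $\gars \subseteq \cat$ put $\eltry = \cat^\times \cup \gars\cat^\times$. The set $\gars$ is a \emph{left-Garside family} if
\begin{itemize}
\item[(G1)] $\eltry$ generates $\cat$,
\item[(G2)] right-factors of elements of $\eltry$ lie in $\eltry$, and
\item[(G3)] every $f \in \cat$ has a \emph{head}: a left-factor $e \in \eltry$ such that every left-factor of $f$ lying in $\eltry$ is a left-factor of $e$.
\end{itemize}
This is the definition in \cite{witzel19}, with heads taken in $\eltry$ rather than $\gars$; they then differ at most by an invertible, and an invertible morphism is its own head. The set $\eltry$ is closed under multiplication by invertibles on both sides: on the right by definition, and on the left because $ue$ is a right-factor of $e = u^{-1}(ue)$.

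\emph{Right-Garside families} are defined by exchanging left and right, also in the definition of $\eltry$. Heads are then called \emph{tails}. A family of either kind is \emph{locally finite} if each $\eltry(x,-)$ is finite up to right multiplication by invertibles.

A \emph{right-Garside map} assigns to each object $x$ a morphism $\Delta(x) \in \cat(x,-)$, subject to the following conditions. The set $\Div(\Delta)$ of left-factors of the $\Delta(x)$ generates $\cat$ and contains all right-factors of the $\Delta(x)$, and each $f \in \cat(x,-)$ has a greatest common left-factor with $\Delta(x)$. We call $\cat$ \emph{factor-finite} if each morphism has finitely many left-factors up to right multiplication by invertibles.

\begin{observation}
\label{obs:map}
If $\Delta$ is a right-Garside map then $\Div(\Delta)$ is a left-Garside family. It is locally finite if $\cat$ is factor-finite.
\end{observation}

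\begin{proof}
Here $\eltry = \Div(\Delta)$, so (G1) holds. A right-factor of a left-factor of $\Delta(x)$ is a left-factor of a right-factor of $\Delta(x)$, which gives (G2). The set $\eltry(x,-)$ consists of the left-factors of $\Delta(x)$, which gives (G3) and the last claim.
\end{proof}

\section{Contractible complexes from posets with heads}
\label{sec:posets}

In this section $Q$ is a set with a reflexive relation $\preceq$ whose transitive closure $\le$ is a partial order. For $F \subseteq Q$ let $X(F)$ be the simplicial complex whose simplices are the finite subsets of $F$ that are pairwise comparable under $\preceq$. It is a subcomplex of the order complex $\abs{F}$ of $(F,\le)$.

We say that $Q$ \emph{has heads} if for all $p \le b$ there is an element $h$ with $p \preceq h \le b$ such that
\begin{equation}
\label{eq:head}
p \preceq q \le b \quad\Longrightarrow\quad q \preceq h.
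\end{equation}
It \emph{has tails} if it has heads after reversing $\preceq$. Both properties pass to \emph{convex} subsets, that is, subsets that contain everything lying between two of their elements. Finally, $Q$ is \emph{directed} if it is non-empty and every finite subset has an upper bound.

\subsection{Sliding vertices}

\begin{proposition}
\label{prop:slide}
If $Q$ is directed and has heads then $X(Q)$ is contractible.
\end{proposition}

\begin{proof}
Fix $b \in Q$. For $p \le b$ let $h(p)$ be the element $h$ in \eqref{eq:head}, and let $d(p)$ be the least length $k$ of a path $p = p_0 \preceq \dots \preceq p_k = b$. If $p \preceq q \le b$, then \eqref{eq:head} gives $q \preceq h(p)$, and a second application gives $h(p) \preceq h(q)$. So for $p \ne b$ a shortest path yields the path $h(p_0) \preceq \dots \preceq h(p_{k-1}) = b$, and therefore $d(h(p)) < d(p)$.

Let $F$ be a finite non-empty set with upper bound $b$. We show by induction on $\sum_{p \in F} d(p)$ that the inclusion $X(F) \to X(Q)$ is null-homotopic. This is clear if $F = \{b\}$. Otherwise choose a minimal element $p$ of $F$, so that $p \ne b$. If $\sigma$ is a simplex of $X(F)$ containing $p$, then every $q \in \sigma$ satisfies $p \preceq q$ by minimality, and hence $q \preceq h(p)$. Thus $\sigma \cup \{h(p)\}$ is a simplex of $X(Q)$. Sliding $p$ linearly to $h(p)$, with the other vertices fixed, therefore homotopes the inclusion to a map into $X(F')$, where $F' = (F \smallsetminus \{p\}) \cup \{h(p)\}$. The sum for $F'$ is smaller, so the induction hypothesis applies.

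Since $Q$ is directed, every map from a sphere to $X(Q)$ has its image in such an $X(F)$, for some $b$. So $X(Q)$ is contractible by Whitehead's theorem.
\end{proof}

For left-Garside families closed under factors, and in particular for Garside maps, nothing more is needed from this section.

\subsection{Reversing the order}

Directedness is not preserved when the order is reversed. The following consequence of Proposition~\ref{prop:slide}, obtained by the standard carrier argument, does not mention it.

\begin{corollary}
\label{cor:retract}
If $Q$ has heads or tails then $X(Q)$ is a retract of $\abs{Q}$. In particular, it is contractible if $Q$ is directed.
\end{corollary}

\begin{proof}
Neither complex changes when $\preceq$ is reversed, so assume that $Q$ has heads. For a simplex $\sigma$ of $\abs{Q}$ put $X_\sigma = X(\{q \in Q \mid q \le \max \sigma\})$. This complex is contractible by Proposition~\ref{prop:slide}. We define a retraction $r$ with $r(\sigma) \subseteq X_\sigma$ by induction on $\dim \sigma$. If $\sigma$ belongs to $X(Q)$, let $r$ be the identity on it. Otherwise $r$ already maps $\partial\sigma$ into $X_\sigma$, and we extend it to a map $\sigma \to X_\sigma$.

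If $Q$ is directed, every finite subcomplex of $\abs{Q}$ lies in a cone. So $\abs{Q}$ is contractible, and so is its retract.
\end{proof}

\section{Finiteness properties of the fundamental group}
\label{sec:finiteness}

Let $\cat$, $\gars$, $*$ and $G$ be as in Theorem~\ref{thm:complex}.

\subsection{The complex and the action}

Let $P$ be the set of classes $[a] = a\cat^\times$ with $a \in \Ore(\cat)(*,-)$. We say that $[a]$ lies \emph{over} $x$ if $a \in \Ore(\cat)(*,x)$. Put
\[
[a] \preceq [a'] \iff a^{-1}a' \in \eltry, \qquad\qquad [a] \le [a'] \iff a^{-1}a' \in \cat.
\]
These relations do not depend on the representatives. The second is a partial order, since a morphism of $\cat$ whose inverse lies in $\cat$ belongs to $\cat^\times$. By (G1) it is the transitive closure of the first. The group $G$ acts by $g[a] = [ga]$ and preserves both. Witzel's complex is $X = X(P)$.

\begin{lemma}
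\label{lem:heads}
The poset $P$ is directed. It has heads if $\gars$ is a left-Garside family, and tails if $\gars$ is a right-Garside family.
\end{lemma}

\begin{proof}
Given $[a]$ and $[a']$, write $a^{-1}a' = fg^{-1}$ with $f,g \in \cat$. Then $[af] = [a'g]$ is an upper bound for both.

Let $\gars$ be a left-Garside family, and let $p = [a]$ and $b = [af]$ with $f \in \cat$. Put $h = [ae]$, where $e$ is a head of $f$, so that $p \preceq h \le b$. If $p \preceq q \le b$, then $q = [ae']$ for a left-factor $e' \in \eltry$ of $f$. By (G3) we have $e = e'e''$ with $e'' \in \cat$, and $e'' \in \eltry$ by (G2). Hence $q \preceq h$.

The other case is symmetric: for $[af^{-1}] \le [a]$ one takes $[ae^{-1}]$, where $e$ is a tail of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
The complex $X$ is contractible by Lemma~\ref{lem:heads}, together with Proposition~\ref{prop:slide} in the left case and Corollary~\ref{cor:retract} in the right case.

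For each object $x$ in the component of $*$ choose $a_x \in \Ore(\cat)(*,x)$. The vertices over $x$ form the orbit of $[a_x]$, and the stabilizer of $[a_x]$ is $a_x\cat^\times(x,x)a_x^{-1}$. Let $K_x = X(\{q \in P \mid [a_x] \preceq q\})$, and let $K_x$ be empty for all other objects. Local finiteness says that the $K_x$ are finite.

Every simplex has a least vertex, so it has a translate $\sigma \subseteq K_x$ with least vertex $[a_x]$, for some $x$. As $G$ preserves the order, the stabilizer of $\sigma$ fixes $\sigma$ pointwise and so lies in the stabilizer of $[a_x]$. It has finite index there, because the latter group preserves the finite complex $K_x$.
\end{proof}

\subsection{Sublevel sets}

We use Brown's criterion \cite[Propositions~1.1 and~3.1]{brown87} in the following form, along with the fact that type $F_n$ passes to subgroups of finite index.

\begin{theorem}[Brown]
\label{thm:brown}
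A group is of type $F_n$ if it acts on an $(n-1)$-connected simplicial complex with finitely many orbits of simplices and with all simplex stabilizers of type $F_n$.
\end{theorem}

The poset $E(x)$ consists of the non-invertible elements of $\eltry(-,x)$ modulo left multiplication by invertibles, ordered by the relation of being a right-factor. For $q \in P$ put $D(q) = \{p \in P \mid p \preceq q,\ p \ne q\}$.

\begin{lemma}
\label{lem:link}
If $q$ lies over $x$ then $X(D(q))$ is a retract of $\abs{D(q)} \cong \abs{E(x)}$.
\end{lemma}

\begin{proof}
Write $q = [a]$ with $a \in \Ore(\cat)(*,x)$. Then $e \mapsto [ae^{-1}]$ induces an anti-isomorphism of posets $E(x) \to D(q)$. If $\eltry$ is closed under left-factors, then $\le$ and $\preceq$ agree on $D(q)$, so $X(D(q)) = \abs{D(q)}$. Otherwise $\gars$ is a left-Garside family. Then $D(q)$ is convex by (G2), and Corollary~\ref{cor:retract} applies.
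\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fn}]
We may assume $n \ge 1$. For a vertex $p$ over $x$ put $\rho(p) = \rho(x)$. This height is $G$-invariant and strictly increasing on $P$, and only finitely many orbits of vertices lie below any given height.

In either version of the hypothesis there is an $M$ such that (\textsc{stab}) holds for $\rho(x) \ge M$ and $Q = \{p \in P \mid \rho(p) \ge M\}$ is non-empty; in the first version take $M = 0$. The set $Q$ is closed upwards, hence convex and directed, so $X(Q)$ is contractible by Section~\ref{sec:posets}.

There are finitely many orbits of vertices $p \notin Q$, and for each such $p$ finitely many $q$ satisfy $p \preceq q$. We can therefore choose $N \ge M$ such that $D(q) \subseteq Q$ whenever $\rho(q) > N$, and such that (\textsc{lk}) holds whenever $\rho(x) > N$.

Let $Y_k = X(\{p \in Q \mid \rho(p) \le k\})$. Vertices of equal height are not adjacent. So for $k > N$ the complex $Y_k$ arises from $Y_{k-1}$ by attaching a cone over $X(D(q))$ for each $q$ of height $k$. By Lemma~\ref{lem:link} and (\textsc{lk}) the base of each cone is $(n-1)$-connected. Up to homotopy, attaching such a cone amounts to attaching cells of dimension greater than $n$ \cite[Section~4.1]{hatcher02}, which leaves $\pi_i$ unchanged for $i < n$. Since the union $X(Q)$ of the $Y_k$ is contractible, $Y_N$ is $(n-1)$-connected.

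The group $G$ acts on $Y_N$ with finitely many orbits of vertices, each of which is the least vertex of only finitely many simplices. By the proof of Theorem~\ref{thm:complex}, every simplex stabilizer embeds with finite index in some $\cat^\times(x,x)$ with $\rho(x) \ge M$, so it is of type $F_n$. Now apply Theorem~\ref{thm:brown}.
\end{proof}

\section{Example: counting factors up to invertibles}
\label{sec:example}

We show that it is not enough for each morphism to have finitely many factors up to multiplication by invertibles on \emph{both} sides.

Let the free group $H$ of rank two act on $\Z$, one generator by the shift and the other by the transposition $(0\ 1)$. The action realizes all finitely supported permutations, so it has finitely many orbits on each $\Z^k$. The stabilizer $H_0$ of $0$ is not finitely generated, because the Schreier graph has infinitely many loops. Put
\[
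W = \langle a_i,\ i \in \Z \mid a_i^2 \rangle, \qquad \Gamma = W \rtimes H = H *_{H_0} (H_0 \times \langle a_0 \rangle).
\]
The group $\Gamma$ is not finitely presented. Otherwise finitely many of the relations $[a_0,h] = 1$, $h \in H_0$, would suffice, so $H_0$ could be replaced in the amalgam by a finitely generated subgroup $L$. But in that amalgam $a_0$ commutes with no element of $H \smallsetminus L$.

For $\gamma = wh$ with $w \in W$ and $h \in H$, let $\abs{\gamma}$ be the word length of $w$. Define a category with objects $\N = \{0,1,\dots\}$ by
\[
\cat(k,m) = \{\gamma \in \Gamma \mid m - k - \abs{\gamma} \in 2\N\},
\]
with the multiplication of $\Gamma$. It is cancellative, and its invertible morphisms are the elements of the groups $\cat(k,k) = H$. Every element of $\cat(k,-)$ is a left-factor of $1 \in \cat(k,k+2j)$ for all large $j$, so $\cat$ is right-Ore. Each $\cat(k,m)$ is a finite union of double cosets of $H$, so $\cat$ is factor-finite in the two-sided sense.

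Let $\Delta(k) = 1 \in \cat(k,k+2)$. Then $\Div(\Delta)$ consists of the sets $\cat(k,k)$, $\cat(k,k+1)$ and $H \cap \cat(k,k+2)$. It generates $\cat$ and contains the right-factors of each $\Delta(k)$. A greatest common left-factor of $\gamma \in \cat(k,m)$ and $\Delta(k)$ is $\Delta(k)$ if $m - k > \abs{\gamma}$, the first letter of $w$ if $m - k = \abs{\gamma} > 0$, and the identity if $m = k$. So $\Delta$ is a right-Garside map.

The identity of $\N$ is a height function. For $m \ge 2$ the poset $E(m)$ has the largest element $\Delta(m-2)$. Hence (\textsc{stab}) and (\textsc{lk}) hold for every $n$. However, $\pi_1(\cat,0) = \{\gamma \in \Gamma \mid \abs{\gamma} \text{ even}\}$ has index two in $\Gamma$ and is not finitely presented. This rules out the two-sided version of Theorem~\ref{thm:fn}.

The same verification applies to the monoid $\{(\gamma,k) \in \Gamma \times \N \mid k - \abs{\gamma} \in 2\N\}$ with $\Delta = (1,2)$. Its group of fractions has index two in $\Gamma \times \Z$, so it is not finitely presented either. By Theorem~\ref{thm:brown} it has no cocompact action on a contractible simplicial complex with finitely generated free stabilizers. This rules out the two-sided version of Theorem~\ref{thm:complex}, for any choice of complex.

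\end{document}
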